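# COMPLETE DYNAMICAL DECOHERENCE IN THE LOCALIZED STEADY STATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The residual time fluctuations left after quantum relaxation are determined rigorously for a class of random unitary band maps, the chains of isotropic $W$-channel scatterers. The relative fluctuation of the energy is bounded above and below by constant multiples of $d_H^{-1/2}$, where $d_H$ is the Hilbert dimension of the steady state. The constants are uniform in the number of channels and in the length, so one law covers the ergodic regime, the localized regime and the crossover. The fluctuations are asymptotically Gaussian. Hence the incomplete decoherence inferred by Chirikov from the kicked rotator is not a general consequence of quantum localization. The proof reduces the problem to single eigenfunctions, whose envelope is exactly a multiplicative random walk.

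## 1. Introduction: how many components has a steady state?

In discrete spectrum, relaxation never ends in rest. An average such as the energy $E(t)$ keeps oscillating about its mean $E_s$ with some standard deviation $\Delta E_s$. Both quantities are defined by infinite time averaging in a *single* system.

Chirikov [1] (see also Ref. [2]) took these *residual fluctuations* as the measure of *dynamical decoherence*, the ability of a pure state to imitate a statistical ensemble. The size of the imitated ensemble is $d_s=(E_s/\Delta E_s)^2$. It is to be compared with the Hilbert dimension $d_H$, the number of basis states occupied by the steady state. For the kicked rotator with $Q$ states he reported two numerical laws (Eqs. (20) and (29) of Ref. [1]):

$$
\frac{\Delta E_s}{E_s}\approx
\begin{cases}
Q^{-1/2}, & \text{ergodic state},\\
0.65\,d_H^{-\gamma/2},\quad \gamma\approx0.55, & \text{localized state}.
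\end{cases}\tag{1}
$$

The second law gives $d_s/d_H\to0$. He concluded that localization makes decoherence *incomplete*, and suggested fractal eigenfunctions or spectra as the cause. Anomalous exponents were also measured for band random matrices [3,4]. Those data concern the scatter from sample to sample, which is a different quantity.

The main rigorous tool has been the inequality of Reimann and Short [5], which bounds time fluctuations from above only. Gaussian time statistics has been discussed for quasi-free fermions [6]. For Gaussian band matrices, the localization scale $W^2$ and the behavior of eigenvectors above and at the threshold are now established [7–10]. To my knowledge, none of these works gives a lower bound or a limit law for the time fluctuations of a localized packet.

Below I prove that $d_s\asymp d_H$, that is $\gamma=1$, for a class of random band maps in all regimes. The difficulty is that $\Delta E_s$ involves *pairs* of eigenfunctions at different quasi-energies. Two inequalities reduce it to the statistics of *one* eigenfunction (Section 3), and this statistics can be found exactly (Section 4).

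## 2. Random scattering chain: the law of decoherence

Take cells $j=-L,\dots,L$, with $L\ge1$, of $W$ states each. Thus $Q=(2L+1)W$. Let $P_j$ project on cell $j$. Cells $j$ and $j+1$ are coupled by a scatterer

$$
S_j=\begin{pmatrix}r_j&q'_j\\ q_j&r'_j\end{pmatrix}\in U(2W).
$$

Let $V_0$ and $V_1$ be the direct sums of the even and of the odd scatterers. Each end cell is missed by one of these layers, and there I insert an independent Haar matrix of order $W$, a mirror. The map is

$$
U=V_1V_0 .\tag{2}
$$

This is a scattering zipper [11]. The $S_j$ are independent and *isotropic*, as in the theory of disordered wires [12]: their laws are unchanged by left or right multiplication by any $\mathrm{diag}(g_1,g_2)$ with $g_1,g_2\in U(W)$. The blocks $r_j$ and $q_j$ are assumed almost surely invertible. Then $r_j$ and $r_j'$ have the same singular values, all in $(0,1)$, and hence the same law.

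The strength of a scatterer is measured by its reflection amplitude in the first channel when the other channels on that side are closed:

$$
f=r_{11}+r_{1\bullet}(1-r_{\bullet\bullet})^{-1}r_{\bullet1},\qquad
\frac1{1-f}=\big[(1-r)^{-1}\big]_{11}.\tag{3}
$$

Here $\bullet$ stands for the indices $2,\dots,W$. The vector $x=(1,(1-r_{\bullet\bullet})^{-1}r_{\bullet1})$ satisfies $rx=(f,x_\bullet)$, which gives $|f|\le\|r\|<1$. I assume that, for some $\ell_0$ and $K$ and all $j$,

$$
\frac1{\ell_0}\le \mathbb E|f_j|^2\le \mathbb E\frac{|f_j|^2}{(1-|f_j|^2)^2}\le\frac K{\ell_0},\tag{4}
$$

where $\mathbb E$ is the ensemble average. Up to a factor $K$, $\ell_0>1$ will turn out to be the localization length in cells. There are two main examples.

**Haar band matrices.** Let $S_j$ be Haar distributed and $W\ge3$. Closing $W-1$ channels gives a unitary matrix of order $W+1$ with corner entry $f$. This matrix is Haar distributed, because closing commutes with left multiplication by $U(W+1)$. So $|f|^2$ has density $W(1-x)^{W-1}$, and (4) holds with $\ell_0=W+1$ and $K=6$. This is a random-matrix counterpart of the kicked rotator, with $W$ in the role of the kick strength.

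**Transparent scatterers.** Let the $S_j$ have any common isotropic law with $\|r\|^2\le1-\kappa$. Then (4) holds with $\ell_0=1/\mathbb E|f|^2$ and $K=\kappa^{-2}$, for every $W$. The case $W=1$ is a disordered quantum walk.

Start from a fixed unit vector $e$ in the central cell, and define

$$
E(t)=\langle U^te|A|U^te\rangle,\qquad A=\sum_j j^2P_j .
$$

Let $U\varphi_m=e^{i\theta_m}\varphi_m$, $c_m=\langle\varphi_m|e\rangle$ and $w_m=|c_m|^2$. Let $F_j$ be the time average of $\|P_jU^te\|^2$. The Hilbert dimension, defined as in Eq. (30) of Ref. [1], and the number of operative eigenstates are given by

$$
d_H^{-1}=\frac1W\sum_jF_j^2,\qquad d_{op}^{-1}=\sum_mw_m^2 .
$$

Finally, set

$$
\ell=\min(L,\lfloor\ell_0\rfloor),\qquad d=W\ell .\tag{5}
$$

**Theorem.** *Assume (4).*

*(a) For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$ and $K$, such that with probability at least $1-\varepsilon$ all four ratios*

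$$
d_s/d,\qquad d_H/d,\qquad d_{op}/d,\qquad E_s/\ell^2\tag{6}
$$

*lie between $1/C$ and $C$.*

*(b) As $d\to\infty$ with $K$ fixed, the distribution over time of $(E(t)-E_s)/\Delta E_s$ converges in probability to the standard normal law, uniformly in all other parameters.*

*(c) If $L\to\infty$ and $L/\ell_0\to0$ with $K$ fixed, then $E_s/L^2\to1/3$ in probability, and*

$$
\frac45\,\frac W{W+1}-o(1)\le \frac{Q\;\mathbb E(\Delta E_s)^2}{(L^2/3)^2}\le\frac85\,\frac W{W+1}+o(1).\tag{7}
$$

For Haar band matrices, part (a) reads

$$
\frac{\Delta E_s}{E_s}\asymp d_H^{-1/2}\asymp\max\left(\frac1{\sqrt Q},\frac1W\right).\tag{8}
$$

For large $W$, part (c) places the coefficient of the ergodic law between $\sqrt{4/5}\approx0.89$ and $\sqrt{8/5}\approx1.26$, in the mean-square sense. This agrees with the first line of (1).

From now on $c$ and $C$ denote positive constants depending only on $K$.

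## 3. Residual fluctuations: reduction to single eigenfunctions

### 3.1 Statistical independence of the quasi-energies

The absence of resonances is usually postulated. Here it can be proved, using a scaling device of Fisher and Fuller [13].

**Lemma 1.** *Almost surely, $\sum_m n_m\theta_m\notin2\pi\mathbb Z$ for every nonzero integer vector $n$.*

*Proof.* By isotropy, $U$ has the same law as $gU$, where $g$ is an independent Haar rotation of every cell. Fix $U$ and $n$, let $\lambda_m$ be the eigenvalues of $gU$, and put

$$
\Psi(g)=\prod_{\pi}\Big(\prod_m\lambda_{\pi(m)}^{n_m}-1\Big),
$$

where $\pi$ runs over all permutations. This is a polynomial in the entries of $g$ and in $1/\det g$. If it vanished on a set of positive Haar measure, it would vanish for all invertible complex cell-diagonal $g$. So it suffices to find one such $g$ with $\Psi(g)\ne0$.

Only $S_j$ crosses the cut between cells $j$ and $j+1$. The restriction of $U$ to the cells $\le j$ therefore has determinant of modulus $|\det r_j|\neq0$. Block Gaussian elimination gives $U=\Lambda D\Lambda'$. Here $D$ is cell-diagonal and invertible, while $\Lambda$ and $\Lambda'$ are block lower and upper triangular with identity diagonal blocks. All leading principal minors of $D^{-1}U$ then equal 1.

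Take $g=\mathrm{diag}(x^{a_1},\dots,x^{a_Q})D^{-1}$ with rationally independent $a_1>\dots>a_Q$. As $x\to\infty$, the $k$-th elementary symmetric function of the eigenvalues of $gU$ is asymptotic to $x^{a_1+\dots+a_k}$. By the Newton polygon, the eigenvalues can be ordered so that $|\lambda_k|\sim x^{a_k}$. Each monomial in $\Psi$ thus tends to 0 or $\infty$ in modulus, and $\Psi\ne0$ for large $x$. ∎

In particular, the spectrum is simple. By Weyl's theorem, time averaging is averaging over independent uniform phases $\zeta_m=e^{i\theta_mt}$. Introduce the envelope of an eigenfunction, and the mean and variance of $A$ in it:

$$
p_m(j)=\|P_j\varphi_m\|^2,\qquad \mu_m=A_{mm},\qquad
\sigma_m^2=\sum_jp_m(j)(j^2-\mu_m)^2=\sum_{m'\ne m}|A_{mm'}|^2 .
$$

Then

$$
F_j=\sum_mw_mp_m(j),\qquad E_s=\sum_mw_m\mu_m,\qquad
(\Delta E_s)^2=\sum_{m\ne m'}w_mw_{m'}|A_{mm'}|^2 .\tag{9}
$$

### 3.2 Two inequalities

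Since $2w_mw_{m'}\le w_m^2+w_{m'}^2$, we have, as in Ref. [5],

$$
(\Delta E_s)^2\le\sum_mw_m^2\sigma_m^2 .\tag{10}
$$

The opposite inequality could fail if $A$ coupled the operative states mainly to non-operative ones. This leakage is itself controlled by single eigenfunctions.

**Lemma 2.** *Let $\chi$ project on a set of cells, and put $\tau_m=\|(1-\chi)A\varphi_m\|$. Let $\Pi$ project on the eigenstates with $w_m<w_*$. For any set $\mathcal M$ of states with $w_m\ge w_*$,*

$$
(\Delta E_s)^2\ge w_*^2\Big[\sum_{m\in\mathcal M}(\sigma_m^2-2\tau_m^2)-2\|\chi A\|^2\,\mathrm{Tr}(\Pi\chi)\Big].\tag{11}
$$

*Proof.* In (9), keep only the terms with $m\in\mathcal M$ and $w_{m'}\ge w_*$. This gives

$$
(\Delta E_s)^2\ge w_*^2\sum_{m\in\mathcal M}\big(\sigma_m^2-\|\Pi A\varphi_m\|^2\big).
$$

Next, $\|\Pi A\varphi_m\|^2\le2\|\Pi\chi A\varphi_m\|^2+2\tau_m^2$. Summed over *all* $m$, the quantity $\|\Pi\chi A\varphi_m\|^2$ gives $\mathrm{Tr}(\Pi\chi A^2\chi\Pi)\le\|\chi A\|^2\mathrm{Tr}(\Pi\chi)$. ∎

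## 4. Statistical theory of eigenfunctions: a random walk

### 4.1 The exact envelope

For one channel, eigenfunction envelopes have been described by two-sided random processes in Refs. [14,15]. Isotropy gives an exact description of this kind for any $W$. The passage from eigenvalues to a fixed quasi-energy is the usual spectral averaging [16].

Associate with scatterer $j$ the variable

$$
s_j=\frac{1-|f_j|^2}{|1-f_j|^2}.\tag{12}
$$

The *walk based at cell $i$* is defined by $y_i=1$, with $y_{j+1}=s_jy_j$ for $j\ge i$ and $y_j=s_jy_{j+1}$ for $j<i$. The factors are independent. Put $N=\sum_jy_j$. Let $B$, independent of the walk, be the squared modulus of one coordinate of a uniform unit vector in $\mathbb C^W$.

**Lemma 3.** *For every cell $i$ and every measurable $\Phi\ge0$,*

$$
\mathbb E\sum_mp_m(i)\,\Phi(w_m,p_m)=W\,\mathbb E_i\,\Phi\Big(\frac{By_0}N,\frac yN\Big),\tag{13}
$$

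*where $\mathbb E_i$ refers to the walk based at $i$. Moreover,*

$$
\langle\Phi\rangle\equiv\mathbb E\sum_mw_m\Phi(w_m,p_m)=\mathbb E_0\Big[WB\,\Phi\Big(\frac BN,\frac yN\Big)\Big].\tag{14}
$$

*Proof.* Conjugate $U$ by a Haar rotation of the central cell. This changes neither its law nor the envelopes, and each $w_m$ becomes distributed as $Bp_m(0)$. Both formulas therefore follow from (13) for functions of the envelope alone. Take $i$ even; odd $i$ is the mirror image.

*Step 1: recursion.* Fix $\theta$ and absorb $e^{-i\theta}$ into $V_1$, which preserves its law. For a solution of $U\varphi=e^{i\theta}\varphi$, set $a_j=P_j\varphi$ and $b_j=P_jV_0\varphi$ for even $j$. Exchange the two definitions for odd $j$. The eigenvalue equation becomes

$$
(b_j,a_{j+1})=S_j(a_j,b_{j+1}),
$$

with the mirror conditions at the ends. Solving from the right mirror $R_L$ gives $b_j=R_ja_j$ and $a_{j+1}=X_ja_j$, where

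$$
X_j=(1-r_j'R_{j+1})^{-1}q_j,\qquad R_j=r_j+q_j'R_{j+1}X_j .\tag{15}
$$

The inverse exists because $\|r'_j\|<1$. Each $R_j$ is unitary by conservation of the norm, so $\|P_j\varphi\|=|a_j|=|b_j|$.

Solving from the left gives, in the same way, $a_j=R'_jb_j$ and a recursion for $b_j$. Thus the eigenfunctions correspond one-to-one to the fixed vectors $v=a_i$ of the unitary matrix $Y(\theta)=R_i'R_i$.

*Step 2: spectral averaging.* Multiply $U$ on the left by $e^{i\alpha}g$ acting in cell $i$, with $g$ Haar distributed. The law of $U$ is unchanged. The eigenvalue condition becomes $e^{i\alpha}gY(\theta)v=v$, and the envelope is a function $p(\theta,v)$ that does not involve $g$ or $\alpha$.

The eigenphases are analytic in $\alpha$, with $d\theta_m/d\alpha=p_m(i)>0$. For almost every $(g,\theta)$ there are $W$ distinct solutions $\alpha$, one for each eigenvector $v_k$ of $gY(\theta)$. Changing variables on every branch gives

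$$
\int_0^{2\pi}d\alpha\sum_mp_m(i)\Phi(p_m)=\int_0^{2\pi}d\theta\sum_{k=1}^W\Phi\big(p(\theta,v_k)\big).
$$

The matrix $gY(\theta)$ is Haar distributed, so averaging over $g$ makes its eigenvectors uniform. It remains to find the law of $p(\theta,v)$ for fixed $\theta$ and a fixed unit vector $v$.

*Step 3: independence.* By (15), $X_j$ depends only on $S_j\,\mathrm{diag}(1,R_{j+1})$. Given everything to its right, this matrix has the law of $S_j$. Hence the $X_j$ are independent, and $X_j$ is distributed as $(1-r_j')^{-1}q_j$.

This law is invariant under right multiplication by unitaries. The ratios $|a_{j+1}|^2/|a_j|^2$ for $j\ge i$ are therefore independent, each distributed as $|X_jx|^2$ for any unit vector $x$. Given the right half of the chain, $b_i=R_iv$ is a fixed unit vector. The same argument then applies to the left half, so its ratios are independent of those on the right.

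*Step 4: one step of the walk.* Take $x$ uniform. The law of $|Xx|^2$ depends only on the singular values of $X$, so it is the law of $\langle x|XX^*|x\rangle$. For $X=(1-r')^{-1}q$, the identity $qq^*=1-r'r'^*$ gives

$$
XX^*=\mathrm{Re}\big[2(1-r')^{-1}-1\big],
$$

where Re denotes the Hermitian part. The law of $r'$ is invariant under conjugation, so $x$ may be replaced by the first basis vector. By (3) the result is distributed as $\mathrm{Re}[2/(1-f)-1]$, which is (12). ∎

### 4.2 Estimates on the localization scale

Multiplying the first row of $r$ by a phase multiplies $f$ by that phase. So $\arg f$ is uniform and independent of $\rho=|f|$. Averaging over it gives

$$
\overline s=1,\qquad \overline{s^2}=1+\frac{2\rho^2}{1-\rho^2},\qquad
\overline{s^{-2}}=1+\frac{6\rho^2}{(1-\rho^2)^2},\qquad \overline{\ln s}=\ln(1-\rho^2).
$$

By (4), the last relation puts the mean logarithmic decay per cell between $1/\ell_0$ and $K/\ell_0$.

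Write $(1-x)^{-1/2}=\sum_k h_kx^k$. Since $h_k\le1/2$ for $k\ge1$,

$$
\overline{s^{1/2}}=\sqrt{1-\rho^2}\sum_kh_k^2\rho^{2k}\le\frac{1+\sqrt{1-\rho^2}}2\le1-\frac{\rho^2}4 .
$$

Using (4) and convexity in the exponent, we obtain

$$
\mathbb Es=1,\qquad \mathbb Es^{1/2}\le1-\frac1{4\ell_0},\qquad
\mathbb Es^\beta\le1+\frac{6K}{\ell_0}\quad(|\beta|\le2).\tag{16}
$$

Note that $(1-1/(4\ell_0))^n\le Ce^{-n/(8\ell)}$ for $0\le n\le2L$. Indeed, either $\ell=L$ or $\ell\ge\ell_0/2$.

**Lemma 4.** *For $1\le\xi\le\nu\le2$, any cell $i$, and $\eta>0$,*

$$
\mathbb E_0\frac{y_j^\xi}{N^\nu}\le C\ell^{-\nu}e^{-|j|/(8\ell)},\tag{17}
$$

$$
\mathbb E_iN^{1/2}\le C\ell^{1/2},\qquad
\mathbb P_i\Big(\min_{|j-i|\le n}y_j<\eta\Big)\le2\eta\,e^{6Kn/\ell}.\tag{18}
$$

*Proof.* Let $j\ge0$; the other case is symmetric. Choose two runs of $\ell$ consecutive cells in $[0,L]$, one containing $0$ and one containing $j$. Let $G_0$ and $G_j$ be the geometric means of $y$ over these runs. Then $N\ge\ell G_0$ and $N\ge\ell G_j$, so

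$$
\frac{y_j^\xi}{N^\nu}\le\ell^{-\nu}\,y_j^\xi\,G_j^{-(\xi-1/2)}G_0^{-(\nu-\xi+1/2)}
=\ell^{-\nu}\prod_{n\ge1}s_{n-1}^{\beta_n}.
$$

All the exponents satisfy $|\beta_n|\le2$. We have $\beta_n=1/2$ for $\ell\le n\le j-\ell$ and $\beta_n=0$ for $n\ge j+\ell$, and at most $3\ell$ other indices remain. Independence, (16) and $\ell\le\ell_0$ give (17).

For the first bound in (18), cut each side of $i$ into runs of at most $\ell$ cells, starting at distances $k\ell$, $k\ge0$. The sum of $y$ over a run is its first value times an independent variable of mean at most $\ell$. Its square root therefore has mean at most $C\ell^{1/2}e^{-k/8}$. Sum over $k$, using subadditivity of the square root.

The second bound is Doob's inequality for the submartingale $1/y_j$ on each side of $i$, combined with (16). ∎

I also use the elementary properties of $B$:

$$
\mathbb E\,WB=1,\qquad \mathbb E\,WB^2=\frac2{W+1},\qquad \mathbb E\,WB^3\le\frac6{W^2},\qquad
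\mathbb P(WB<\eta)\le\eta\quad(\eta\le1).\tag{19}
$$

## 5. Dynamical decoherence: proof of the law

### 5.1 Upper bounds

Insert (17) and (19) into (14) and sum over $j$. This gives

$$
\langle\mu\rangle\le C\ell^2,\qquad \langle w\sigma^2\rangle\le\frac{C\ell^4}d,\qquad
\langle w\rangle\le\frac Cd,\qquad \langle w^2\rangle\le\frac C{d^2},\qquad
\Big\langle\sum_jp(j)^2\Big\rangle\le\frac C\ell,\tag{20}
$$

where $\sigma^2\le\sum_jj^4p(j)$ was used. For $M\ge1$ it also gives

$$
\Big\langle\sum_{|j|>M\ell}|j|^kp(j)\Big\rangle\le C\ell^ke^{-M/16},\qquad k=2,4.\tag{21}
$$

By Jensen's inequality, $F_j^2\le\sum_mw_mp_m(j)^2$. Combining this with (9), (10), (20) and Markov's inequality, we have with probability at least $1-\varepsilon$

$$
E_s\le C_\varepsilon\ell^2,\qquad (\Delta E_s)^2\le C_\varepsilon\ell^4/d,\qquad
d_{op}\ge d/C_\varepsilon,\qquad d_H\ge d/C_\varepsilon .\tag{22}
$$

On this event, at least half of $\sum_jF_j=1$ lies in $|j|\le\sqrt{2C_\varepsilon}\,\ell$. The Cauchy–Schwarz inequality then gives $d_H\le C'_\varepsilon d$.

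### 5.2 Lower bounds

Let $M$ be large, and let $\chi$ project on the cells $|j|\le M\ell$. Define $\mathcal M$ as the set of eigenstates with

$$
\frac1{Md}\le w_m\le\frac Md,\qquad \mu_m\ge\frac{\ell^2}M,\qquad
\sigma_m^2\ge\frac{\ell^4}M,\qquad \tau_m^2\le\frac{\ell^4}{4M}.\tag{23}
$$

I first show that these states carry most of the weight. By (20) and (21), the two upper limits in (23) fail with $\langle\cdot\rangle$-probability at most $C/M$. By (18) and (19), outside a set of $\langle\cdot\rangle$-probability $CM^{-1/6}$ we have

$$
WB\ge M^{-1/3},\qquad N\le M^{1/3}\ell,\qquad \min_{0\le j\le\ell}y_j\ge M^{-1/3}.
$$

Then $w\ge M^{-2/3}/d$, and $p(j)\ge M^{-2/3}/\ell$ for $0\le j\le\ell$. Also

$$
\sum_{j=0}^\ell j^2\ge c\ell^3,\qquad \sum_{j=0}^\ell(j^2-\mu)^2\ge c\ell^5\quad\text{for every real }\mu .
$$

So the three lower limits in (23) hold once $M$ is large.

The mean weight outside $\mathcal M$ is thus at most $CM^{-1/6}$. Fix $M=M(\varepsilon,K)$ so that $\sum_{m\in\mathcal M}w_m\ge1/2$ with probability at least $1-\varepsilon$. On this event,

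$$
E_s\ge\frac{\ell^2}{2M},\qquad d_{op}\le2Md,\qquad |\mathcal M|\ge\frac d{2M},\qquad
\sum_{m\in\mathcal M}(\sigma_m^2-2\tau_m^2)\ge\frac{d\,\ell^4}{4M^2}.\tag{24}
$$

It remains to bound the leakage term in (11). Take $w_*=\delta/d$ with $\delta\le1/M$. By (13),

$$
\mathbb E\,\mathrm{Tr}(\Pi\chi)=W\sum_{|i|\le M\ell}\mathbb P_i\Big(\frac{By_0}N<\frac\delta d\Big).
$$

The event in brackets requires $WB<\delta^{1/3}$, or $y_0<\delta^{1/3}$, or $N>\delta^{-1/3}\ell$. By (18) and (19) its probability is at most $C_M\delta^{1/6}$. Hence $\mathbb E\,\mathrm{Tr}(\Pi\chi)\le3MC_M\delta^{1/6}d$.

Choose $\delta=\delta(\varepsilon,K)$ so small that $\mathrm{Tr}(\Pi\chi)\le d/(16M^6)$ with probability at least $1-\varepsilon$. Since $\|\chi A\|\le M^2\ell^2$, inequalities (11) and (24) yield

$$
(\Delta E_s)^2\ge\frac{\delta^2}{8M^2}\,\frac{\ell^4}d .\tag{25}
$$

The bounds of Section 5.1, together with (24) and (25), hold simultaneously with probability at least $1-3\varepsilon$. This proves part (a).

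### 5.3 Gaussian statistics

Let $\Gamma_{mm'}=\bar c_mA_{mm'}c_{m'}$, and let $H$ be $\Gamma$ with its diagonal removed. By Lemma 1, the time distribution of $E(t)-E_s$ is the law of

$$
Z=\sum_{m\ne m'}H_{mm'}\bar\zeta_m\zeta_{m'},\qquad\text{with}\quad \mathrm{Tr}H^2=(\Delta E_s)^2 .
$$

Both $\Gamma$ and its diagonal are positive semidefinite, so $\|H\|\le\|\Gamma\|$. Split $A$ at $|j|=M\ell$, now with $M=d^{1/24}$, and bound the outer part of $\Gamma$ by its trace:

$$
\|H\|\le M^2\ell^2\max_mw_m+\sum_mw_m\sum_{|j|>M\ell}j^2p_m(j).
$$

By (20), $\mathbb E\max_mw_m\le\langle w^2\rangle^{1/3}\le Cd^{-2/3}$. With (21), this gives $\mathbb E\|H\|\le C\ell^2d^{-7/12}$. In view of (25), $\|H\|/\Delta E_s\to0$ in probability, uniformly in the parameters.

The rest is the standard invariance argument for quadratic forms [17]. Replace the $\zeta_m$ one at a time by standard complex Gaussian variables, which have the same first and second moments. The form $Z$ is real-affine in each $\zeta_m$. For a test function with bounded third derivative, Taylor's formula bounds the total change in its mean at $Z/\Delta E_s$ by a constant times

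$$
(\Delta E_s)^{-3}\sum_m\Big(\sum_{m'}|H_{mm'}|^2\Big)^{3/2}\le\frac{\|H\|}{\Delta E_s}.
$$

For Gaussian variables, diagonalize $H$ and use $\mathrm{Tr}H=0$. Then $Z$ has the law of $\sum_k\lambda_k(|\zeta_k|^2-1)$, where the $\lambda_k$ are now the eigenvalues of $H$. The Lyapunov ratio of this sum is again at most a constant times $\|H\|/\Delta E_s$. This proves part (b).

### 5.4 The ergodic limit

Let $L\to\infty$ and $L/\ell_0\to0$. The walk is a martingale on each side of its base, and (16) gives

$$
\mathbb E_i(y_j-1)^2\le(1+6K/\ell_0)^{2L}-1\to0 .
$$

By Doob's inequality, $\max_j|y_j-1|\to0$ in probability, uniformly in $i$. The envelope is thus asymptotically flat, with $\mu/L^2\to1/3$ and $\sigma^2/L^4\to4/45$. Since $\mu\le L^2$, it follows that $E_s/L^2\to1/3$ in probability.

For the upper bound in (7), use (10) and (14):

$$
\mathbb E(\Delta E_s)^2\le\frac2{W+1}\,\mathbb E_0\frac{\sigma^2}N
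=\frac{2W}{W+1}\Big(\frac4{45}+o(1)\Big)\frac{L^4}Q .
$$

The limit may be taken under the expectation because $\sigma^2\le L^4$ and $\mathbb E_0N^{-2}\le CL^{-2}$.

For the lower bound, average $e$ over the unit sphere of the central cell, which does not change the law of $\Delta E_s$. The mean of $w_mw_{m'}$ is then

$$
\frac{p_m(0)p_{m'}(0)+|\langle\varphi_m|P_0|\varphi_{m'}\rangle|^2}{W(W+1)}\ge\frac{p_m(0)p_{m'}(0)}{W(W+1)}.
$$

Summing (13) over $i$ shows that, on average, all but $o(Q)$ eigenstates are flat to any prescribed accuracy. Deleting the exceptional states lowers $\sum_{m\ne m'}|A_{mm'}|^2$ by at most $2L^4$ for each. Therefore

$$
\mathbb E(\Delta E_s)^2\ge\frac{(4/45-o(1))\,QL^4}{W(W+1)(2L+1)^2}
=\frac W{W+1}\Big(\frac4{45}-o(1)\Big)\frac{L^4}Q .
$$

This completes the proof of the theorem. ∎

## 6. Conclusion: localization and decoherence

Does localization preserve coherence? In the chains considered here it does not, in the sense of Ref. [1]. It lowers the number of operative eigenstates from the order of $Q$ to the order of $W\ell_0$. The number of statistically independent components stays proportional to it, and they add up to Gaussian noise.

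This happens although the logarithm of each envelope performs a random walk, so that the eigenfunctions fluctuate strongly. These fluctuations affect the constants in (6) but leave the exponent at $\gamma=1$.

The theorem concerns the random maps (2), which have no time-reversal symmetry. It does not cover the deterministic kicked rotator or Gaussian band Hamiltonians. It therefore excludes incomplete decoherence as a general law of localization, but does not explain the value $0.55$ fitted for the rotator. Inequalities (10) and (11) hold for any system with a non-resonant discrete spectrum. For those other models, they reduce the question to estimates on single eigenfunctions like the ones in Section 4.

## References

1. B. Chirikov, *Pseudochaos in statistical physics*, talk at Zakopane (1995), arXiv preprint (1997).
2. G. Casati and B. Chirikov, Physica D **86** (1995) 220.
3. F. M. Izrailev, T. Kottos, A. Politi and G. P. Tsironis, arXiv:cond-mat/9612018.
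4. A. Politi, S. Ruffo and L. Tessieri, arXiv:cond-mat/9910462.
5. P. Reimann, Phys. Rev. Lett. **101** (2008) 190403; A. J. Short, New J. Phys. **13** (2011) 053009.
6. L. Campos Venuti and P. Zanardi, Phys. Rev. E **87** (2013) 012106.
7. H.-T. Yau and J. Yin, arXiv:2501.01718; L. Erdős and V. Riabov, arXiv:2506.06441.
8. R. Drogin, arXiv:2508.05802.
9. J. Yin, arXiv:2611.09776.
10. P. Ghosal and G. Remy, arXiv:2611.15085.
11. L. Marin and H. Schulz-Baldes, arXiv:1112.4959.
12. P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. **181** (1988) 290.
13. M. E. Fisher and A. T. Fuller, Proc. Cambridge Philos. Soc. **54** (1958) 417.
14. B. Rifkind and B. Virág, Geom. Funct. Anal. **28** (2018) 1394.
15. R. Ducatez, *A forward–backward random process for the spectrum of 1D Anderson operators*, arXiv preprint (2017).
16. B. Simon and T. Wolff, Comm. Pure Appl. Math. **39** (1986) 75.
17. V. I. Rotar', J. Multivariate Anal. **9** (1979) 511; P. de Jong, Probab. Theory Relat. Fields **75** (1987) 261.
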